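# Off-policy estimation from adaptively collected data: The efficiency bound and the price of adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a policy value or an average treatment effect from data collected by an unknown adaptive algorithm whose policies are recorded. Existing efficiency bounds involve the time-averaged propensity, and are known to be attainable when this average stabilizes. We determine the efficiency bound with no stability condition. It is the classical variance formula evaluated at an *effective propensity*, which is defined by a backward recursion of harmonic means. A weighted doubly robust estimator attains this bound. A local minimax lower bound with leading constant one shows that no estimator improves on it, once the sample is large and no single state has large probability. Consequently, estimators with non-anticipating weights can match any variance guarantee that holds for all logging algorithms. We also determine the cost of adaptivity. When propensities are clipped at level $\eta$, adaptivity multiplies the optimal risk by $(1+o(1))/(\eta\log^2(1/\eta))$ in the worst case. Without clipping, under an overlap condition that gives error $n^{-1/2}$ for non-adaptive data, the minimax error is of order $n^{-1/3}$, even if the algorithm is known.

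## 1 Introduction

Treatment effects and policy values are linear functionals of an outcome function. For i.i.d. data, their optimal asymptotic variance is classical [Hah98]. Mou, Wainwright and Bartlett [MWB22] developed a finite-sample theory for known propensities, and asked whether optimal procedures could also be obtained for data collected by a bandit algorithm. This paper addresses that question.

Let $\mathbb X$ be a standard Borel state space and $\mathbb A$ a finite action space. A *problem instance* consists of a state distribution $\xi$ and outcome laws $P(\cdot\mid x,a)$ on $[0,1]$, with means $\mu(x,a)$ and variances $\sigma^2(x,a)$. For a known function $g$ with $|g|\le 1$, the target is
$$
\tau=\int \langle g,\mu\rangle\,d\xi,\qquad\text{where}\quad \langle g,\mu\rangle(x):=\sum_a g(x,a)\mu(x,a).
$$

The data are collected over $n$ rounds by a *logger*. In round $t$, it uses the past data and its own randomness to choose a policy $\pi_t$. A fresh state $X_t\sim\xi$ arrives, an action $A_t\sim\pi_t(X_t,\cdot)$ is drawn, and an outcome $Y_t\sim P(\cdot\mid X_t,A_t)$ is observed. The statistician sees the triples $(X_t,A_t,Y_t)$ and the policies $\pi_t$, but not the mechanism that chose them. We call the logger *non-adaptive* if it draws all of its policies before the first round.

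Three examples are worth keeping in mind:

- **Average treatment effect:** $\mathbb A=\{0,1\}$ and $g(x,a)=2a-1$.
- **Policy evaluation:** $g(x,\cdot)$ is a target policy.
- **Mean of one arm:** $\mathbb A=\{0,1\}$ and $g(x,a)=a$.

Define the *pooled propensity* $\bar\pi:=n^{-1}\sum_t\pi_t$. For policies fixed in advance, the efficient variance is the i.i.d. formula evaluated at $\bar\pi$ [KSU21]:
$$
\operatorname{var}_\xi\langle g,\mu\rangle+\int\sum_a\frac{g^2\sigma^2}{\bar\pi}\,d\xi. \tag{1}
$$
It is attained by using the importance weight $g/\bar\pi$ in every round. Under adaptive logging, however, $\bar\pi$ depends on the outcomes being weighted, and it can remain random in large samples [ZJM20, HHZ+21]. Two questions arise:

- What takes the place of (1) when the propensities do not stabilize? In particular, can an estimator gain by using later policies to weight earlier observations?
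- How much larger than (1) can the optimal risk be?

We answer the first question with a closed-form bound, an estimator that attains it, and a matching lower bound (Theorems 1 and 2). The optimal estimator never uses later policies to weight earlier observations, and estimators of this type form an essentially complete class (Theorem 3). We answer the second question with an asymptotically sharp constant for clipped propensities (Theorem 4), and with the exact rate for unclipped ones (Theorem 5).

**Related work:** Efficient estimators are known for adaptive experiments whose propensities converge to deterministic limits [HHK11, LO24]. Armstrong [Arm22] and Li and Simchi-Levi [LS26] prove efficiency bounds for general sequential designs, the latter in terms of an average propensity. Our bound agrees with (1) for deterministic propensities and is larger in general. Lee and Ma [LM24] extend the analysis of [MWB22] to adaptive data. They study the equally weighted doubly robust estimator, and give a local minimax lower bound that does not identify the optimal constant. Hirano and Porter [HP23] describe limit experiments for batched designs.

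Adaptive weights were developed for valid inference in [LvdL16, HHZ+21, ZHHA21, BDK+21]. Our estimator uses state-dependent weights, as in [ZHHA21], and a stick-breaking form, as in [HHZ+21]. Owen and Zhou [OZ20] study minimax deterministic weights for adaptive importance sampling. Our recursion for the weights is a discrete version of one from optimal liquidation [AJK14]. To our knowledge, it was not known that any weighting scheme is optimal among all estimators in the absence of stability.

Adaptivity is known to cost an iterated logarithm for the sample mean of a bandit arm without states [SRR21], and factors involving the dimension in linear regression [KDL+21, Lat23]. Our lower bounds borrow three ideas: priors that link the propensity to the outcome function [RR97], the removal of nuisance scores [BKRW93], and second moment calculations for families of sparse alternatives [ABDL10].

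**Notation:** An action is *relevant* if $g(\cdot,a)$ is not identically zero. We write $K$ for the number of relevant actions, and all sums over $a$ run over them. A *path* is a sequence $p=(p_1,\dots,p_n)$ of distributions on $\mathbb A$. It is *$\eta$-clipped* if $p_t(a)\ge\eta$ for all $t$ and all relevant $a$. We set $0/0=0$.

## 2 Non-asymptotic upper bounds

At each state $x$, the logger produces a random path $(\pi_1(x,\cdot),\dots,\pi_n(x,\cdot))$. Let $Q_x$ be its law. We call the kernel $Q=(Q_x)_{x\in\mathbb X}$ the *profile* of the experiment. Every combination of an instance and a logger has a profile. A profile is $\eta$-clipped if each $Q_x$ is supported on $\eta$-clipped paths.

### 2.1 A class of weighted procedures

Each pair $(x,a)$ has one unit of weight to spend over the $n$ rounds. We would like to spend it when the propensity is high, but must do so before seeing the later propensities.

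An *allocation rule* is a collection of measurable functions $w_t(x,a;p_1,\dots,p_t)\ge0$ such that $\sum_tw_t\le1$, and $w_t=0$ whenever $p_t(a)=0$. We write $w_t(x,a)$ for its value on the recorded path at $x$. The rule is *complete* if $\sum_tw_t=1$ holds $Q_x$-almost surely for every $x$ and every relevant $a$. Its *cost* is
$$
c_w(x,a):=\mathbb E_{Q_x}\Big[n\sum_{t=1}^n\frac{w_t^2}{p_t(a)}\Big].
$$

Let $\hat\mu:\mathbb X\times\mathbb A\to[0,1]$ be a fixed pilot estimate, for example one fitted on separate data. Define
$$
\hat\tau^w:=\frac1n\sum_{t=1}^n\langle g,\hat\mu\rangle(X_t)+\sum_{t=1}^n\frac{w_t\,g}{\pi_t}(X_t,A_t)\,\big\{Y_t-\hat\mu(X_t,A_t)\big\}. \tag{2}
$$
The choice $w_t=1/n$ gives the usual doubly robust estimator.

**Theorem 1.** *For every instance, every logger and every complete rule, $\hat\tau^w$ is unbiased, and*
$$
n\,\mathbb E(\hat\tau^w-\tau)^2\le \operatorname{var}_\xi\langle g,\mu\rangle+\int\sum_a g^2\,c_w\,\big\{\sigma^2+(\hat\mu-\mu)^2\big\}\,d\xi. \tag{3}
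$$

The proof is in Section 4.1. For a non-adaptive logger, we may condition on the policies and take $w_t=\pi_t/(n\bar\pi)$. With an accurate pilot, this recovers the expectation of (1).

### 2.2 The effective propensity

Fix an $\eta$-clipped profile, a state $x$ and a relevant action $a$. Starting from $H_n:=0$, define backward in time
$$
\frac1{H_{t-1}}:=\mathbb E_{Q_x}\Big[\frac1{p_t(a)+H_t}\;\Big|\;p_1,\dots,p_{t-1}\Big],\qquad\text{and set}\quad \pi^{\rm eff}(x,a):=\frac{H_0}{n}. \tag{4}
$$
We choose versions with $\eta(n-t)\le H_t\le n-t$. For a deterministic path, $H_t$ is the sum of the propensities after round $t$, so $\pi^{\rm eff}=\bar\pi$. For a random path, the future is valued at its conditional harmonic mean.

The associated allocation rule is
$$
r_1:=1,\qquad w_t:=r_t\,\frac{p_t(a)}{p_t(a)+H_t},\qquad r_{t+1}:=r_t-w_t. \tag{5}
$$

**Proposition 1.** *The rule (5) sums to one on every $\eta$-clipped path and has cost $1/\pi^{\rm eff}$. No complete rule has a smaller cost.*

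The proof is in Section 4.2. Define
$$
\|f\|_\omega^2:=\int\sum_a\frac{g^2f^2}{\pi^{\rm eff}}\,d\xi,\qquad v^2(Q):=\operatorname{var}_\xi\langle g,\mu\rangle+\|\sigma\|_\omega^2. \tag{6}
$$
With the rule (5), Theorem 1 becomes
$$
n\,\mathbb E(\hat\tau^w-\tau)^2\le v^2(Q)+\|\hat\mu-\mu\|_\omega^2 .
$$
This has the same form as the i.i.d. bound of [MWB22], with $\pi^{\rm eff}$ in place of the propensity score.

At each $(x,a)$, we have
$$
\frac1{\mathbb E\bar\pi}\le\mathbb E\frac1{\bar\pi}\le\frac1{\pi^{\rm eff}}\le\frac1n\sum_{t=1}^n\mathbb E\frac1{\pi_t}. \tag{7}
$$
The first inequality is Jensen's, and the last expression is the cost of equal weights. For the middle inequality, Cauchy–Schwarz gives $n\sum_tw_t^2/\pi_t\ge1/\bar\pi$, with equality only if $w_t=\pi_t/(n\bar\pi)$. Since $w_1$ depends only on $p_1$, the middle inequality is strict unless $\bar\pi(x,a)$ is already determined in the first round.

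**Example (two batches).** Suppose that an action has propensity $1/2$ in the first half of the experiment. In the second half it has propensity $0.9$ or $0.1$ with equal probability, as when a clipped greedy algorithm faces two identical arms. The four quantities in (7) are approximately $2$, $2.38$, $2.94$ and $3.78$. The next section shows that the third is the efficiency bound.

### 2.3 Estimating the profile

The rule (5) uses the profile. A wrong profile increases the variance but creates no bias, since the weights still sum to one. When many states evolve in a similar way, the profile can be learned from the recorded policies.

Suppose that the rounds form $T$ equal batches, with $T$ fixed. Within a batch the policy is constant, and its values lie in a fixed finite set of $\eta$-clipped distributions. Let $\hat Q$ be the empirical law of the batch-level paths at the states seen in the last batch, with one pseudo-count added to each possible path.

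**Corollary 1.** *Suppose that each $Q_x$ equals a fixed law $Q$ on batch-level paths. Suppose also that the realized distribution of paths across states $x\sim\xi$ converges in probability to $Q$ as $n\to\infty$. If $\hat w$ is the rule (5) computed from $\hat Q$, then*
$$
\limsup_{n\to\infty}\,n\,\mathbb E(\hat\tau^{\hat w}-\tau)^2\le v^2(Q)+\|\hat\mu-\mu\|_\omega^2 .
$$

The proof is in Section 4.3.

## 3 Minimax lower bounds

### 3.1 The efficiency bound

Fix an instance $(\xi^*,P^*)$, with mean $\mu^*$ and variance $\sigma_*^2$. Let $v_*^2(Q)$ be the quantity (6) for this instance. We say that $(\xi,P)$ is *$\delta$-close* to it if
$$
\Big|\frac{d\xi}{d\xi^*}-1\Big|\le\delta\qquad\text{and}\qquad\Big|\frac{dP(\cdot\mid x,a)}{dP^*(\cdot\mid x,a)}-1\Big|\le\delta\quad\text{for all }(x,a).
$$
Let $\mathcal C_\delta(Q)$ consist of all pairs of a $\delta$-close instance and a logger whose profile $Q'$ satisfies $Q'_x\le(1+\delta)Q_x$ for every $x$. The local minimax risk is
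$$
\mathscr M_n(\delta,Q):=\inf_{\hat\tau}\sup_{\mathcal C_\delta(Q)}\mathbb E(\hat\tau-\tau)^2 .
$$
The infimum is over all estimators. They may be biased, and they may depend on $\xi^*$, $P^*$, $Q$ and all recorded policies.

**Theorem 2.** *For every $K$ and all $\eta,\delta,\varepsilon\in(0,1)$, there is a number $N=N(K,\eta,\delta,\varepsilon)$ with the following property. If $n\ge N$ and $\xi^*(\{x\})\le1/N$ for all $x$, then for every $P^*$ and every $\eta$-clipped profile $Q$,*
$$
v_*^2(Q)-\varepsilon\;\le\; n\,\mathscr M_n(\delta,Q)\;\le\;(1+\delta)^4\,v_*^2(Q). \tag{8}
$$

The two bounds are proved in Sections 4.4 and 5.1.

The threshold $N$ does not depend on the profile, so policies may change in every round and need not converge. The condition on $\xi^*$ holds for every non-atomic distribution. It also holds for the uniform distribution on a large finite set whose size does not grow with $n$. In that case, our hard instances lie within $O(n^{-1/2})$ of $(\xi^*,P^*)$ in a finite-dimensional family. The gap between $v_*^2(Q)$ and the pooled formula (1) is therefore present even when the outcome function is easy to learn.

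To see where the gap comes from, consider one state and one action. Suppose that the mean outcome is shifted in proportion to a function $m_n$ of the path. Let $m_t$ be the conditional expectation of $m_n$ given the path up to time $t$, and let $Z_t$ be the running sum of residuals. The score for this shift is $m_nZ_n$, and summation by parts gives
$$
m_nZ_n=\sum_t m_t(Z_t-Z_{t-1})+\sum_t(m_t-m_{t-1})Z_{t-1}. \tag{9}
$$
The pooled bound counts both sums as information. But the second sum only measures how later policies covary with earlier residuals, and an adaptive logger can create or cancel this covariation. The information in the first sum is what leads to the recursion (4).

### 3.2 A complete class theorem

The next result does not require knowledge of the profile. Let $\mathbb X$ be finite, and let $\Omega$ be any finite set of $\eta$-clipped paths. A function $\gamma:\mathbb X\times\Omega\to[0,\infty)$ defines a *variance guarantee*
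$$
\Gamma(Q):=\int\mathbb E_{Q_x}[\gamma(x,p)]\,d\xi^*(x).
$$
For example, any multiple of the expectation of (1) at $(\xi^*,P^*)$ has this form.

**Theorem 3.** *Let $n$ and $\xi^*$ satisfy the conditions of Theorem 2. Suppose that some estimator satisfies $n\,\mathbb E(\hat\tau-\tau)^2\le\Gamma(Q)$ for every $\delta$-close instance and every logger whose profile $Q$ is supported on $\Omega$. Then there is a single allocation rule $w$ such that, with pilot $\mu^*$,*
$$
n\,\mathbb E(\hat\tau^w-\tau)^2\le(1+\delta)^5\{\Gamma(Q)+\varepsilon\}
$$
*for all of the same instances and loggers.*

The proof is in Section 5.2. Thus, up to the stated tolerance, deciding which guarantees are attainable is a deterministic problem of online allocation.

### 3.3 The price of adaptivity

We now compare the optimal risk with the pooled formula. We consider the mean of one arm on $\mathbb X=[0,1]$, and abbreviate $\pi_t(x)=\pi_t(x,1)$. For every non-adaptive logger, the pooled estimator with pilot $1/2$ has risk at most
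$$
\mathcal V_n:=\mathbb E\int\frac{d\xi}{4n\bar\pi}.
$$
Define the *price of adaptivity* as
$$
\rho_n(\eta):=\inf_{\hat\tau}\sup\frac{\mathbb E(\hat\tau-\tau)^2}{\mathcal V_n},
$$
where the supremum is over all instances and all loggers with an $\eta$-clipped profile.

**Theorem 4.** *Let $\eta\in(0,1)$ and $L=\log(1/\eta)$. Then*
$$
\frac{1-\eta}{\eta L(1+L)}\le\liminf_{n\to\infty}\rho_n(\eta)\le\limsup_{n\to\infty}\rho_n(\eta)\le\inf_{\kappa>0}\Big\{\frac1\kappa+\frac1{\eta\log^2(1+1/\kappa)}\Big\}.
$$
*As $\eta\to0$, both bounds equal $(1+o(1))/\big(\eta\log^2(1/\eta)\big)$.*

The proof is in Sections 4.5 and 5.3. Equal weights have a worst-case ratio of about $1/(4\eta)$. The best estimator improves on them by a squared logarithm, and no more.

Many algorithms do not clip their propensities, and some are deterministic. For these, overlap can only be required on average. For $q\ge1$, consider the condition
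$$
\int\bar\pi(x)^{-q}\,d\xi(x)\le V^q\qquad\text{almost surely}. \tag{10}
$$
For non-adaptive loggers, it implies a risk of at most $V/(4n)$. Let $\mathscr R_n(q,V)$ be the minimax mean-squared error over all instances and loggers that satisfy (10).

**Theorem 5.** *For each $q\ge1$, there are constants $c_q>0$ and $n_q$ such that, whenever $n\ge n_q$ and $4\le V\le n$,*
$$
c_q\Big(\frac Vn\Big)^{\frac{2q}{2q+1}}\le\mathscr R_n(q,V)\le\Big(\frac Vn\Big)^{\frac{2q}{2q+1}}.
$$
*The lower bound holds with $\xi$ uniform and with a single deterministic logger that is known to the statistician.*

The proof is in Sections 4.5 and 5.4. For $q=1$, the pooled variance is bounded on every run of the experiment, yet the minimax error is of order $n^{-1/3}$. No finite moment of $1/\bar\pi$ restores the parametric rate.

## 4 Proofs of upper bounds

Throughout this section, $\mathbb E_t$ denotes expectation given the first $t-1$ rounds and $\pi_t$.

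### 4.1 Proof of Theorem 1

Let $\Delta=\mu-\hat\mu$ and $\varphi=\langle g,\mu\rangle-\tau$. Then
$$
\hat\tau^w-\tau=\sum_t\{\varphi(X_t)/n+e_t+R_t\},
$$
where
$$
e_t=\frac{w_tg}{\pi_t}(X_t,A_t)\{Y_t-\mu(X_t,A_t)\},\qquad R_t=\frac{w_tg\Delta}{\pi_t}(X_t,A_t)-\frac1n\langle g,\Delta\rangle(X_t).
$$
The terms $\varphi(X_t)$ and $e_t$ have conditional mean zero. Also
$$
\bar R_t(x):=\mathbb E_t[R_t\mid X_t=x]=\sum_a\{w_t(x,a)-1/n\}\,g(x,a)\Delta(x,a),
$$
and completeness gives $\sum_t\bar R_t(x)=0$. The conditional means of the summands therefore add up to zero, so $\hat\tau^w-\tau$ is a sum of martingale differences. This proves unbiasedness, and it gives
$$
\mathbb E(\hat\tau^w-\tau)^2\le\sum_t\mathbb E\{\varphi(X_t)/n+e_t+R_t\}^2 .
$$

We may assume that the right side of (3) is finite. The term $e_t$ is orthogonal to the other two. The remaining cross terms add up to $\frac2n\mathbb E\int\varphi\sum_t\bar R_t\,d\xi=0$. Finally, using completeness again,
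$$
n\sum_t\mathbb Ee_t^2=\int\sum_ag^2c_w\sigma^2\,d\xi,\qquad n\sum_t\mathbb ER_t^2=\int\sum_ag^2c_w\Delta^2\,d\xi-\int\langle g,\Delta\rangle^2d\xi .
$$
Dropping the negative term yields (3). ∎

### 4.2 Proof of Proposition 1

Since $H_n=0$, we have $r_{n+1}=0$, so the weights sum to one. Define
$$
m_0:=\frac n{H_0},\qquad m_t:=\frac{n\,r_t}{p_t(a)+H_t}=\frac{n\,w_t}{p_t(a)}. \tag{11}
$$
For $0\le t<n$, equations (4) and (5) give
$$
\mathbb E[m_{t+1}\mid p_1,\dots,p_t]=\frac{n\,r_{t+1}}{H_t}=m_t .
$$
So $(m_t)$ is a martingale. For any complete rule $w'$, it follows that
$$
\sum_t\mathbb E[w'_tm_t]=\mathbb E\Big[m_n\sum_tw'_t\Big]=m_0. \tag{12}
$$
Taking $w'=w$ gives
$$
c_w=\frac1n\sum_t\mathbb E[p_t(a)m_t^2]=m_0=\frac1{\pi^{\rm eff}}. \tag{13}
$$
For general $w'$, applying Cauchy–Schwarz to (12) and using (13) gives $m_0^2\le c_{w'}m_0$. ∎

### 4.3 Proof of Corollary 1

For a batched profile, $m_t$ is constant within each batch. Its value $m(Q;z,a)$ depends on the batch-level prefix $z$ of the path, does not depend on $n$, and is at most $T/\eta$. Backward induction in (4) shows that it is continuous at $Q$ whenever $Q(z)>0$.

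The states in the last batch are independent of all the policies. Hence $\hat Q\to Q$ in probability. Both $\hat w$ and the rule $w$ computed from $Q$ sum to one on every path, so
$$
\hat\tau^{\hat w}-\hat\tau^w=\sum_{z,a}\{m(\hat Q;z,a)-m(Q;z,a)\}\,\frac1n\sum_t\{\chi_t^{z,a}-\mathbb E_t\chi_t^{z,a}\}.
$$
Here $\chi_t^{z,a}$ equals $g(X_t,a)\{Y_t-\hat\mu(X_t,a)\}$ if $A_t=a$ and the current prefix at $X_t$ is $z$. It equals zero otherwise.

The outer sum is finite, and terms with $Q(z)=0$ vanish almost surely. Each inner average is a normalized martingale with bounded increments, so its fourth moment is $O(n^{-2})$. Its coefficient is bounded and tends to zero in probability. By Cauchy–Schwarz, $\mathbb E(\hat\tau^{\hat w}-\hat\tau^w)^2=o(1/n)$. ∎

### 4.4 Proof of the upper bound in Theorem 2

For a rule $w$ that is complete for $Q$, write $F(w,Q)=F_1+F_2$, where
$$
F_1=\operatorname{var}_{\xi^*}\langle g,\mu^*\rangle,\qquad F_2=\int\sum_ag^2\sigma_*^2\,c_w\,d\xi^*,
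$$
and $c_w$ is computed under $Q$. By Proposition 1, $\min_wF(w,Q)=v_*^2(Q)$. It therefore suffices to prove the following.

**Lemma 1.** *With pilot $\mu^*$, we have $n\,\mathbb E(\hat\tau^w-\tau)^2\le(1+\delta)^4F(w,Q)$ throughout $\mathcal C_\delta(Q)$.*

*Proof.* For an experiment in $\mathcal C_\delta(Q)$, the cost of $w$ is at most $(1+\delta)c_w$. Moreover,
$$
\sigma^2+(\mu-\mu^*)^2=\mathbb E_P(Y-\mu^*)^2\le(1+\delta)\sigma_*^2 .
$$
So the second term in (3) is at most $(1+\delta)^3F_2$.

Next, $|\mu-\mu^*|\le\delta\sigma_*$. Proposition 1 and (7) give $\sum_a1/c_w\le1$, so Cauchy–Schwarz yields $\int\langle g,\mu-\mu^*\rangle^2d\xi^*\le\delta^2F_2$. Hence the first term in (3) is at most
$$
(1+\delta)\big(\sqrt{F_1}+\delta\sqrt{F_2}\big)^2\le(1+\delta)^2(F_1+\delta F_2).
$$
Adding the two bounds proves the lemma. ∎

### 4.5 Proofs of the upper bounds in Theorems 4 and 5

For the mean of one arm with pilot $1/2$, the estimator (2) is
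$$
\hat\tau^w=\frac12+\sum_t\frac{w_t(X_t)A_t}{\pi_t(X_t)}\Big(Y_t-\frac12\Big).
$$
Subtracting conditional means shows that, for any allocation rule,
$$
\hat\tau^w-\tau=D-\int\Big(1-\sum_tw_t\Big)\Big(\mu-\frac12\Big)d\xi,\qquad \mathbb ED^2\le\frac14\,\mathbb E\int\sum_t\frac{w_t^2}{\pi_t}\,d\xi, \tag{14}
$$
where $D$ is a sum of martingale differences.

**Clipped propensities.** Let $k=\kappa n$. Define $u_t=\gamma_n/(k+n-t+1)$, with $\gamma_n$ chosen so that $\sum_tu_t=1$. Then $1/\gamma_n\to\log(1+1/\kappa)$. Use the complete rule
$$
w_t=\min\Big\{\max\{\pi_t/k,\;u_t\},\;1-\sum_{s<t}w_s\Big\}.
$$

Fix a path, and let $t_*$ be the last round with positive weight. For $t<t_*$ we have $w_t\ge\pi_t/k$, so $\sum_{t<t_*}\pi_t\le k$. Therefore
$$
n\bar\pi\le\min\{n,\;k+n-t_*+1\}.
$$
In each round, either $w_t^2/\pi_t\le w_t/k$ or $w_t^2/\pi_t\le u_t^2/\eta$. Summing over $t\le t_*$ gives
$$
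\sum_t\frac{w_t^2}{\pi_t}\le\frac1k+\frac{\gamma_n^2}{\eta(k+n-t_*)}\le\frac1{n\bar\pi}\Big\{\frac1\kappa+\frac{\gamma_n^2}\eta\Big(1+\frac1k\Big)\Big\}.
$$
Together with (14), this proves the upper bound in Theorem 4. The choice $\kappa=\eta L^3$ gives its asymptotic form.

**Unclipped propensities.** Let $k=(n/V)^{2q/(2q+1)}$ and $w_t=\min\{\pi_t/k,\,1-\sum_{s<t}w_s\}$. Then $\mathbb ED^2\le1/(4k)$. The weights sum to one unless $n\bar\pi<k$. By (10) and Markov's inequality, the set of such states has probability at most $(kV/n)^q=k^{-1/2}$. So each of the two terms in (14) has $L^2$-norm at most $k^{-1/2}/2$, and the risk is at most $1/k$. ∎

## 5 Proofs of minimax lower bounds

### 5.1 Proof of the lower bound in Theorem 2

We construct a one-parameter family of mixtures of experiments in $\mathcal C_\delta(Q)$ and apply the van Trees inequality [GL95] in the following form. Let $\theta$ have density proportional to $(\theta_0^2-\theta^2)^2$ on $[-\theta_0,\theta_0]$. Suppose that the data have a density that is bounded away from zero and has a bounded continuous derivative in $\theta$, with Fisher information $I(\theta)$. Then, for every continuously differentiable $\psi$ and every estimator,
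$$
\mathbb E\{\hat\tau-\psi(\theta)\}^2\ge\frac{\{\mathbb E\psi'(\theta)\}^2}{\mathbb EI(\theta)+10/\theta_0^2}. \tag{15}
$$

Write $v_*^2=v_*^2(Q)$, and note that $v_*^2\le K^2+K/\eta$.

#### 5.1.1 A bounded martingale

We first bound the martingale (11) uniformly in $n$, at a small cost.

**Lemma 2.** *For each $\alpha\in(0,1)$, there is a constant $B=B(\eta,\alpha)\ge1$ with the following property. For every $n$, $x$ and relevant $a$, there is a $Q_x$-martingale $(\tilde m_t)_{t=0}^n$, measurable in $x$, such that*
$$
0\le\tilde m_t\le B,\qquad\tilde m_0=\frac1{\pi^{\rm eff}},\qquad\frac1n\sum_t\mathbb E[p_t(a)\tilde m_t^2]\le\frac{1+\alpha}{\pi^{\rm eff}}.
$$

*Proof.* Let $u=(\alpha\eta)^{1/\eta}/3$, $k=\lceil un\rceil$ and $t_0=n-k+1$. Set $\tilde m_t=m_{t\wedge t_0}$. For $t\ge1$ we have $m_t\le nr_t/\{\eta(n-t+1)\}$, so we may take $B=1/(\eta u)$.

If $k=1$, then $\tilde m=m$ and (13) applies. Otherwise $k+1\le3un$. Since $p_t(a)/(p_t(a)+H_t)\ge\eta/(n-t+1)$, we then have
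$$
r_{t_0}\le\prod_{j=k+1}^n\Big(1-\frac\eta j\Big)\le\Big(\frac{k+1}{n+1}\Big)^\eta\le\alpha\eta .
$$
Hence $m_{t_0}\le\alpha n/k$, and the last $k$ rounds contribute at most $(k/n)\mathbb Em_{t_0}^2\le\alpha m_0$. By (13), the earlier rounds contribute at most $m_0$. ∎

#### 5.1.2 Construction of the experiments

**Parameters.** Fix $\alpha$ and $B$ as in Lemma 2, together with $\beta\in(0,\delta/4]$ and $h\ge1$. Define
$$
\theta_0=\frac h{\sqrt n},\qquad s=\sqrt{1+\frac{4n}N},\qquad\lambda=\frac\beta s,\qquad\kappa=\frac K{\beta\lambda}.
$$
Since $n\ge N$, we have $\theta_0s\le h\sqrt{5/N}$. We take $N$ large enough that $KB\theta_0s\le\beta^3/2$.

Let $\tau^*$ be the target at $(\xi^*,P^*)$, and let $\varphi=\langle g,\mu^*\rangle-\tau^*$. Since $|\varphi|\le2K$, our choice of $N$ ensures that
$$
\kappa\theta_0B\le\beta/2,\qquad\theta_0B/\lambda\le\beta^2/2,\qquad\theta_0\|\varphi\|_\infty\le\beta. \tag{16}
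$$
For $|\theta|\le\theta_0$, the state distribution is $d\xi_\theta=(1+\theta\varphi)\,d\xi^*$.

**Seeds and cells.** A probability kernel into a Borel space can be realized as a jointly measurable function of its argument and a uniform random variable [Kal02, Lemma 3.22]. We apply this to the successive conditional laws of $Q_x$. This gives measurable maps $f_t$ such that, for independent uniform *seeds* $\zeta_1,\dots,\zeta_n$, the path $p_t=f_t(x,\zeta_1,\dots,\zeta_t)$ has law $Q_x$. Given the first $t$ seeds, the rest of the path has law $Q_x(\cdot\mid p_1,\dots,p_t)$. Thus $\tilde m_t(x,a)$ is a martingale in the seeds.

Take a refining sequence of finite partitions that generates the Borel sets of $\mathbb X$, such as dyadic partitions after embedding $\mathbb X$ in $[0,1]$. For a cell $C$, let $\bar m_t(a)$ be the $\xi^*$-average of $\tilde m_t(x,a)$ over $x\in C$, taken to be zero on null cells. This is again a martingale in the seeds, with values in $[0,B]$.

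Along the sequence, the largest cell probability tends to the largest atom of $\xi^*$. By martingale convergence, the cell averages converge in $L^1$. We may therefore fix a partition such that
$$
\xi^*(C)\le\frac2N\ \text{ for all cells},\qquad\mathbb E\int|\bar m_t-\tilde m_t|\,d\xi^*\le\beta\ \text{ for all }t\text{ and }a. \tag{17}
$$
In particular, $\xi_\theta(C)\le4/N$.

Each cell has its own seeds, and the logger plays $\pi_t(x,\cdot)=f_t(x,\zeta_1,\dots,\zeta_t)$ using the seeds of the cell that contains $x$. We reveal all seeds to the statistician at the end of the experiment, which can only reduce the risk.

In the *reference experiment*, the states have law $\xi_\theta$, all seeds are independent and uniform, and the outcomes follow $P^*$. We denote its expectation by $\mathbb E_0$.

**Processes within a cell.** Fix a cell $C$, and define
$$
z_t(a)=\mathbf 1\{X_t\in C,\,A_t=a\}\,g(X_t,a)\{Y_t-\mu^*(X_t,a)\},\qquad Z_t(a)=\sum_{i\le t}z_i(a),
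$$
$$
G_t=\sum_{i\le t}\sum_a\bar m_i(a)z_i(a),\qquad J_t=\sum_{i\le t}\sum_a\{\bar m_i(a)-\bar m_{i-1}(a)\}Z_{i-1}(a).
$$
As in (9), summation by parts gives
$$
\sum_a\bar m_t(a)Z_t(a)=G_t+J_t. \tag{18}
$$
Equivalently, $J_t=\sum_a\bar m_t(a)Z_{t-1}(a)-G_{t-1}$. Hence
$$
|J_t|\le BW_{t-1},\qquad\text{where}\quad W_t:=\max_{0\le i\le t}\Big\{\sum_a|Z_i(a)|+\frac{|G_i|}B\Big\}. \tag{19}
$$
Let $\nu$ be the first time at which $W_t>1/\lambda$, or $n$ if there is no such time. The stopped process $\tilde J_t=J_{t\wedge\nu}$ satisfies $|\tilde J_t|\le B/\lambda$.

**Labels.** Given $\theta$, each cell independently receives a hidden label $U_C$.

- For each relevant $a$ and each $b\in\{-1,1\}$, the label is $(a,b)$ with probability $\frac\beta{2K}\{1+b\kappa\theta\bar m_0(a)\}$. The outcome law of action $a$ on $C$ is then multiplied by the density $1+b\lambda g(x,a)\{y-\mu^*(x,a)\}$. The logger draws the seeds of $C$ in advance, with density
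$$
\frac{1+b\kappa\theta\bar m_n(a)}{1+b\kappa\theta\bar m_0(a)}.
$$
- The label is $0$ with the remaining probability $1-\beta$. The outcome laws on $C$ are then unchanged. In round $t$, the logger draws $\zeta_t$ with density $D_t/D_{t-1}$, where $D_t=1-\theta\tilde J_t/(1-\beta)$.

The first type of cell links the outcome mean to the path. The second type reacts to past outcomes so as to cancel the second sum in (9).

To check that the second prescription is valid, note that $D_t\in[1-\beta,1+\beta]$ by (16). Moreover, $D_t$ depends only on the past and on $\zeta_t$, and the increment $\tilde J_t-\tilde J_{t-1}$ integrates to zero over a uniform $\zeta_t$.

Each value of $\theta$ and of the labels now specifies an instance and a logger. The instance is $\delta$-close, because $\lambda\le\beta$ and $|\theta\varphi|\le\beta$. By (16), the seeds of each cell have joint density at most $1+2\beta$. So the profile at $x$ is at most $(1+\delta)Q_x$, and all of these experiments belong to $\mathcal C_\delta(Q)$.

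#### 5.1.3 Bounding the Fisher information

Condition on $X_1,\dots,X_n$. The data of different cells are then independent. After averaging over its label, the data of cell $C$ have the following density with respect to the reference experiment:
$$
L_C(\theta)=1-\beta-\theta\tilde J_n+\frac\beta{2K}\sum_{a,b}\{1+b\kappa\theta\bar m_n(a)\}\,\ell(a,b),\qquad\ell(a,b):=\prod_t\{1+b\lambda z_t(a)\}.
$$
This density is affine in $\theta$, and $L_C(\theta)\ge1-2\beta$ by (16). Using $\beta\kappa/K=1/\lambda$ and (18), its derivative is
$$
L_C'=G_n+(J_n-\tilde J_n)+\sum_a\bar m_n(a)E(a),\qquad E(a):=\frac{\ell(a,1)-\ell(a,-1)}{2\lambda}-Z_n(a). \tag{20}
$$
We bound the three terms separately. Let $n_C\sim\mathrm{Bin}(n,\xi_\theta(C))$ be the number of visits to $C$.

**The main term.** Under the reference experiment, $G$ is a martingale. Lemma 2, together with (17) and the bound $\bar m_t^2\le\tilde m_t^2+2B|\bar m_t-\tilde m_t|$, gives
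$$
\sum_C\mathbb E_0G_n^2=\sum_t\mathbb E_0\int\sum_ag^2\sigma_*^2\,\pi_t\,\bar m_t^2\,d\xi_\theta\le n(1+\beta)\big\{(1+\alpha)\|\sigma_*\|_\omega^2+2KB\beta\big\}.
$$

**The stopping error.** The difference $J_n-\tilde J_n$ vanishes unless $W_n>1/\lambda$. So (19) gives $|J_n-\tilde J_n|\le2B\lambda W_n^2$.

Given the states, each of $Z(a)$ and $G/B$ is a martingale with increments bounded by one, and it moves only at the $n_C$ visits. The Azuma and Doob inequalities give $\mathbb E_0W_n^4\le cK^4\,\mathbb En_C^2$ for a universal constant $c$. Since $\mathbb En_C^2\le n\xi_\theta(C)s^2$, we obtain
$$
\sum_C\mathbb E_0(J_n-\tilde J_n)^2\le4cK^4B^2\beta^2n .
$$

**The higher-order terms.** Expanding the products gives
$$
E(a)=\sum_{j\ge3\text{ odd}}\lambda^{j-1}\sum_{t_1<\dots<t_j}z_{t_1}(a)\cdots z_{t_j}(a).
$$
Under the reference experiment, the $z_t(a)$ are independent and centered given the seeds, states and actions. Distinct products are therefore orthogonal. Using $z_t(a)^2\le\mathbf 1\{X_t\in C\}$ and $\lambda^2n\xi_\theta(C)\le\beta^2$, we find that
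$$
\mathbb E_0E(a)^2\le\sum_{j\ge3}\frac{\lambda^{2j-2}\{n\xi_\theta(C)\}^j}{j!}\le\beta^4\,n\xi_\theta(C).
$$
So the second moments of the last term in (20), summed over cells, are at most $K^2B^2\beta^4n$.

**Combining the terms.** Given the states, the scores $L_C'/L_C$ are independent and centered. Therefore
$$
I(\theta)=n\int\frac{\varphi^2}{1+\theta\varphi}\,d\xi^*+\sum_C\mathbb E_0\frac{(L_C')^2}{L_C(\theta)}.
$$
Minkowski's inequality and the three bounds above now give
$$
I(\theta)\le n\{(1+\alpha)v_*^2+C_1\beta\}, \tag{21}
$$
where $C_1$ depends only on $K$, $\eta$ and $B$.

#### 5.1.4 Completing the proof

The target equals $\tau^*+\theta\int\varphi^2d\xi^*+\sum_CT_C$. Here $T_C=0$ if $U_C=0$, and
$$
T_C=b\lambda\int_C(g^2\sigma_*^2)(x,a)\,d\xi_\theta(x)\qquad\text{if }U_C=(a,b).
$$
Averaging over the labels gives
$$
\psi(\theta):=\mathbb E[\tau\mid\theta]=\tau^*+\theta\int\varphi^2d\xi^*+\theta\int\sum_ag^2\sigma_*^2\,\bar m_0\,(1+\theta\varphi)\,d\xi^* .
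$$
The prior on $\theta$ is symmetric, so (17) implies that $\mathbb E\psi'(\theta)\ge v_*^2-K\beta$.

The target stays close to $\psi(\theta)$. Indeed, by independence of the labels,
$$
\operatorname{var}(\tau\mid\theta)\le\beta\lambda^2\sum_C\xi_\theta(C)^2\le\frac{4\beta\lambda^2}N\le\frac{\beta^3}n. \tag{22}
$$

Now apply (15) and (21), together with the inequality $x^2/y\ge2x-y$. For every estimator,
$$
n\,\mathbb E\{\hat\tau-\psi(\theta)\}^2\ge v_*^2-\alpha v_*^2-(C_1+2K)\beta-10/h^2 .
$$
By (22) and the triangle inequality, replacing $\psi(\theta)$ by $\tau$ lowers this bound by at most $2v_*\beta^{3/2}$. The minimax risk is at least the average risk, so
$$
n\,\mathscr M_n(\delta,Q)\ge v_*^2-\alpha v_*^2-(C_1+2K)\beta-10/h^2-2v_*\beta^{3/2}.
$$
Choose $\alpha$, then $\beta$, then $h$, so that the subtracted terms total at most $\varepsilon$. These choices depend only on $(K,\eta,\delta,\varepsilon)$, and so does the value of $N$ required for (16). ∎

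### 5.2 Proof of Theorem 3

Let $Q$ be supported on $\Omega$. Every profile $Q'$ arising in $\mathcal C_\delta(Q)$ is also supported on $\Omega$ and satisfies $\Gamma(Q')\le(1+\delta)\Gamma(Q)$. The hypothesis and Theorem 2 therefore give
$$
\min_wF(w,Q)=v_*^2(Q)\le(1+\delta)\Gamma(Q)+\varepsilon .
$$
By Proposition 1, the minimum may be taken over rules that sum to one on every path in $\Omega$.

These rules form a compact convex subset of a finite-dimensional space, and so do the profiles supported on $\Omega$. The continuous function $F(w,Q)-(1+\delta)\Gamma(Q)$ is convex in $w$ and affine in $Q$. For such a function, the minimum and maximum can be exchanged [Sio58]. Hence a single rule $w$ satisfies $F(w,Q)\le(1+\delta)\Gamma(Q)+\varepsilon$ for all $Q$. Lemma 1, applied with the actual profile of each experiment, completes the proof. ∎

### 5.3 Proof of the lower bound in Theorem 4

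Let $\xi^*$ be uniform and let the outcomes be Bernoulli$(1/2)$. Define $G_j=\eta+(1-\eta)j/n$ for $0\le j\le n$. At every state, let $Q_x$ be the law of the following path. Draw $k\in\{0,\dots,n\}$ with $\mathbb P(k\le j)=G_j$. Use propensity $\eta$ in the first $n-k$ rounds and propensity one in the last $k$.

On this path $\bar\pi=G_k$, so
$$
\mathbb E\frac1{\bar\pi}=1+\sum_{j=1}^n\frac{G_j-G_{j-1}}{G_j}\le1+L. \tag{23}
$$

Now take any complete rule, and let $w_1,\dots,w_n$ be its weights on the path with $k=0$. They sum to one. The first $t$ propensities agree with this path with probability $G_{n-t}$. By Cauchy–Schwarz and the bound on the sum in (23),
$$
c_w\ge\frac n\eta\sum_tG_{n-t}w_t^2\ge\frac n{\eta\sum_{j=0}^{n-1}1/G_j}\ge\Big(\frac1n+\frac{\eta L}{1-\eta}\Big)^{-1}.
$$
By Proposition 1, the right side is a lower bound on $1/\pi^{\rm eff}=4v_*^2(Q)$.

On the other hand, (23) shows that $4n\mathcal V_n\le(1+\delta)^2(1+L)$ throughout $\mathcal C_\delta(Q)$. Apply Theorem 2, let $n\to\infty$, and then let $\delta,\varepsilon\to0$. ∎

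### 5.4 Proof of the lower bound in Theorem 5

We design a list of sparse alternatives such that, with constant probability, exactly one of them fits the early data by chance. The logger then stops sampling the region that could refute it.

**Construction of the instances.** Let
$$
\ell=\lceil q\rceil+1,\qquad k=\big\lceil(n/V)^{q/(2q+1)}\big\rceil,\qquad d=2^\ell k^2,\qquad M=2^{\ell k}/4.
$$
Take $\xi$ uniform. Divide $[0,1]$ into $d$ equal cells, arranged in $k$ groups of size $2^\ell k$.

If $T$ and $T'$ independently select one uniformly random cell from each group, then $\mathbb E\,2^{\ell|T\cap T'|}\le(1+1/k)^k\le e$. So there are sets $T_1,\dots,T_M$, each consisting of $k$ cells, such that
$$
\sum_{i\ne j}2^{\ell|T_i\cap T_j|}\le eM^2. \tag{24}
$$

Outcomes are zero under action $0$ and Bernoulli under action $1$. In instance $0$, the Bernoulli mean is $1/2$ everywhere. In instance $j\ge1$, it is $1$ on $T_j$ and $1/2$ elsewhere. The target in each alternative exceeds the target in instance $0$ by
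$$
\Delta=\frac k{2d}=\frac1{2^{\ell+1}k}.
$$

**Construction of the logger.** During the first $\lfloor n/2\rfloor$ rounds, the propensity on a cell is one until that cell has yielded $\ell$ outcomes, and zero afterwards. Let $S_i$ be the time of the $\ell$-th visit to cell $i$. Call an index $j$ *perfect* if all $\ell k$ of these outcomes on $T_j$ equal one.

After this phase, the logger checks three conditions:

1. Every cell has yielded $\ell$ outcomes.
2. Exactly one index $j$ is perfect.
3. For this index, $d^{-1}\sum_{i\in T_j}(n/S_i)^q\le V^q/2$.

If all three hold, it uses propensity zero on $T_j$ and one elsewhere for the remaining rounds. Otherwise, it uses propensity one everywhere.

A cell $i$ that is excluded from the second phase has $n\bar\pi=S_i$. Every other cell has $\bar\pi\ge1/2$. Since $2^q\le V^q/2$, condition (10) holds on every run.

**Probability of the three conditions.** Let $\mathcal E$ be the event that all three conditions hold, and work under instance $0$. We may draw the first $\ell$ outcomes of every cell in advance, independently of an infinite sequence of states.

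Let $R$ be the number of perfect indices. Then $\mathbb ER=1/4$, and (24) gives $\mathbb E[R(R-1)]\le e/16$. Hence
$$
\mathbb P_0(R=1)\ge\mathbb ER-\mathbb E[R(R-1)]\ge0.08 .
$$

Each $S_i$ is negative binomial, so $\mathbb E\binom{S_i-1}{\ell-1}^{-1}=d^{-(\ell-1)}$. Since $\binom{S_i-1}{\ell-1}\le S_i^{\ell-1}$ and $q\le\ell-1$, Jensen's inequality gives $\mathbb ES_i^{-q}\le d^{-q}$. Given the outcomes, the left side of condition 3 therefore has mean at most
$$
\frac{kn^q}{d^{q+1}}=\frac{n^q}{2^{\ell(q+1)}k^{2q+1}}\le\frac{V^q}{16}.
$$
So condition 3 fails with conditional probability at most $1/8$.

Condition 1 fails with probability at most $d\ell(1-1/d)^{\lfloor n/(2\ell)\rfloor}$. Since $d\le2^{\ell+2}n^{2q/(2q+1)}$, this is at most $1/8$ once $n\ge n_q$. It follows that $\mathbb P_0(\mathcal E)\ge0.06$.

**Comparison of the laws.** On $\mathcal E$, with perfect index $j$, the logger observes exactly $\ell k$ outcomes of action $1$ on $T_j$, and all equal one. The same logger is used in every instance, so the likelihood ratio of instance $j$ to instance $0$ is $2^{\ell k}=4M$.

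The mixture $\bar{\mathbb P}=M^{-1}\sum_j\mathbb P_j$ therefore satisfies $\bar{\mathbb P}\ge\mathbb P_0$ on $\mathcal E$. For every estimator, the largest of the $M+1$ risks is at least
$$
\frac12\,\mathbb E_0\Big[\mathbf 1_{\mathcal E}\Big\{\big(\hat\tau-\tfrac12\big)^2+\big(\hat\tau-\tfrac12-\Delta\big)^2\Big\}\Big]\ge\frac{0.06\,\Delta^2}4\ge c_q\Big(\frac Vn\Big)^{\frac{2q}{2q+1}}.
$$
This completes the proof. ∎

## 6 Discussion

When an estimator must work without knowing how the policies were chosen, the precision of an adaptive experiment is governed by the effective propensity (4). Two experiments that sample each action equally often can have very different optimal risks. What matters is how well the future propensities could have been predicted when each observation was made.

The results have limits, which suggest three questions.

- **Known loggers.** Theorem 2 takes the worst case over loggers with approximately a given profile. For a particular logger whose code is known, or for a problem with few states, a smaller risk may be attainable. Theorem 5 shows that knowing the logger does not improve the worst-case rate. We have not determined whether it improves the constant in Theorem 2.
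- **Sample size.** The threshold $N$ is uniform over profiles, but our proof gives a value that grows rapidly as $\eta\to0$. Its sharp order, and the optimal risk for a moderate number of states, remain open.
- **Markov data.** In a Markov decision process, the logger also affects the distribution of states. It would be interesting to know whether a recursion like (4) for occupancy measures gives the efficiency bound in that setting.
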